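\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Xcal{{\mathcal X}}
\def\HH{{\mathfrak H}}
\def\ee{{\mathbf e}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Symp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Top Chern Class as a Constant Term]{The Top Chern Class of the Hodge Bundle\\
as the Constant Term of a Hilbert Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula $\lambda_g=(-1)^g\zeta(1-2g)\,\delta_g$ of
Ekedahl and van der Geer. We read off the Chern character of the bundle of theta
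functions of order $2n$ from their $q$-expansions and then put $n=0$.
\end{abstract}

\maketitle

\section{Introduction}

The relation $12\lambda=\delta$ for elliptic curves is usually deduced from the
discriminant, but it can also be read off from theta functions. The standard
theta functions of order $2n$ have weight $1/2$ and vanish at the cusp to the
orders $r^2/4n$ with $-n<r\le n$. The bundle of theta functions of order $2n$
therefore has first Chern class
$$
-n\lambda+\sum_{-n<r\le n}\frac{r^2}{4n}\,\delta=-n\lambda+\frac{2n^2+1}{12}\,\delta .
$$
This is a relative Hilbert polynomial, so its value $\delta/12$ at $n=0$ is the
first Chern class of the cohomology of the structure sheaf, which is $\lambda$.
We shall see that the same argument works in every dimension.

For $g\ge1$ we write $\Acal_g$ for the stack over $\ZZ$ of principally polarized
abelian varieties of dimension $g$, and $\Acal_g'$ for its canonical partial
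compactification by degenerations of torus rank one \cite{M2}, \cite{F-C}. The
Hodge bundle $\EE$ is the cotangent bundle along the zero section of the universal
semi-abelian variety over $\Acal_g'$, and $\lambda_i=c_i(\EE)$. The boundary
divisor $D=\Acal_g'\setminus\Acal_g$ contains the locus $\Delta_g$ where the
semi-abelian variety is the product of $\GG_m$ and an abelian variety. This is a
smooth closed substack of $\Acal_g'$ of codimension $g$. Its class as a substack
(its $\QQ$-class) is denoted by $\delta_g$.

\begin{theorem}[Ekedahl--van der Geer \cite{E-vdG}]\label{main}
For every field $k$ and every $g\ge1$ the identity
$$
\lambda_g=(-1)^g\zeta(1-2g)\,\delta_g
$$
holds in $CH^g_{\QQ}(\Acal_g'\otimes k)$.
\end{theorem}

In terms of Bernoulli numbers $\zeta(1-2g)=-B_{2g}/2g$, so the theorem follows
from the two relations
\begin{align}
\lambda_g&=\frac{B_{2g}}{2^g\,g!}\,D^g,\label{first}\\
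D^g&=(-2)^{g-1}(g-1)!\;\delta_g.\label{second}
\end{align}
The substance lies in the first. The second is a restatement of the known formula
for the zero section of an abelian scheme.

\begin{example}
For $g=1,2,3$ these relations read $12\lambda_1=D=\delta_1$,
$\,240\lambda_2=-D^2=2\delta_2$ and $2016\lambda_3=D^3=8\delta_3$.
\end{example}

The proof in \cite{E-vdG} applies the Grothendieck--Riemann--Roch theorem to the
compactified universal family. It determines the normal bundle of the singular
locus of the fibres, expands the Todd class of a sheaf supported on that locus by
a formula of Mumford, and pushes the result down with two more applications of
Riemann--Roch. Recently Bae, Feusi, Iribar L\'opez and Molcho \cite{BFIM}, building
on \cite{BMP}, recovered the theorem in the form \eqref{first}. They derive it from
a formula for the zero section of the compactified family, which rests on an
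extension of the Fourier transform over the boundary.

The proof below shares its starting point with \cite{vdG} and \cite{E-vdG}:
$\lambda_g$ is the leading term of the Chern character of the cohomology of the
structure sheaf. After that it needs no Todd classes, and all it uses about the
singular locus is its codimension. The computation consists of taking the first
term of a theta series, and $B_{2g}$ enters as the coefficient of $n$ in
$1^{2g}+\dots+n^{2g}$.

Several of the ideas have precedents. Over $\Acal_g$ the Chern character of the
bundles of theta functions is well known, and van der Geer \cite{vdG} used its
dependence on $n$ to find relations among the $\lambda_i$. Our
Proposition~\ref{theta} has the shape of the formulas for Verlinde bundles in
\cite{MOPPZ} and for parabolic bundles in \cite{I-S}. Constant terms of power sums
also produce the Bernoulli numbers in Pixton's formula for $\lambda_g$ on the
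moduli space of curves \cite{JPPZ}.

\section{The Proof of Theorem \ref{main}}

Chow groups are taken with rational coefficients. For $N\ge3$ prime to the
characteristic, the level-$N$ cover of $\Acal_g'$ is a smooth quasi-projective
scheme, finite and flat over $\Acal_g'$. Pullback to it is injective on Chow
groups, and results about schemes are applied to our stacks in this way.

We may take $k=\CC$. Indeed, extension of the ground field is injective on rational
Chow groups, so the formula over $\CC$ implies the formula over $\QQ$. As $\Acal_g'$
and $\Delta_g$ are smooth over $\ZZ$, specialization \cite[\S20.3]{Fu} preserves
$\lambda_g$ and $\delta_g$. This gives the formula over each $\FF_p$, hence over
every field.

On the universal abelian variety $\Xcal_g\to\Acal_g$ let $L$ be the restriction of
the Poincar\'e bundle to the diagonal; we use the same letter in every dimension.
It is symmetric, trivial along the zero section, and represents twice the
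polarization. Put $\ee(x)=e^{2\pi ix}$. On $\HH_g\times\CC^g$ the bundle $L$ has the
factor of automorphy $\ee(-{}^tm\tau m-2\,{}^tmz)$ for $z\mapsto z+\tau m+m'$, and
$\ee({}^tz(c\tau+d)^{-1}cz)$ for
$\gamma=\left(\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right)\in\Symp(2g,\ZZ)$.
We use the standard description of $\Acal_g'$ and its universal family, see
\cite[\S1]{M2} and \cite[Ch.~IV and VI.1]{F-C}.

\begin{itemize}
\item[(a)] There is an \'etale double cover $j\colon\Xcal_{g-1}\to D$. The inverse
image of $\Delta_g$ is the zero section, and $j^*O(-D)\cong L$.

\item[(b)] The universal semi-abelian variety $G$ is open, with complement of
codimension $2$, in a smooth stack $X$ with a flat proper map
$\pi\colon X\to\Acal_g'$. The extension of $L$ to $X$ that is trivial along the zero
section is relatively ample, and $R^i\pi_*O_X\cong\wedge^i\EE^\vee$.

\item[(c)] Write
$\tau=\left(\begin{smallmatrix}\tau'&w\\ {}^tw&\tau_{gg}\end{smallmatrix}\right)$,
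$z=(z',z_g)$, $q=\ee(\tau_{gg})$ and $u=\ee(z_g)$. Then $(\tau',w,q)$ are local
coordinates on $\Acal_g'$ along $D=\{q=0\}$, and
$(z',u)\in\CC^{g-1}\times\CC^*$ uniformize the fibres of $G$. The form
$dz=dz_1\wedge\dots\wedge dz_g$ generates $\det\EE$, and a section of $L^n$ is
holomorphic on $G$ if it is a holomorphic function of $(\tau',w,q,z',u)$.
\end{itemize}

For a proper map $f$ we write $f_!=\sum(-1)^iR^if_*$. The usual argument for the
existence of Hilbert polynomials gives the following.

\begin{lemma}\label{poly}
Let $f\colon Y\to T$ be a projective morphism to a smooth quasi-projective variety
and let $L$ and $M$ be line bundles on $Y$. Then $\ch f_!(M\otimes L^n)$ is given for
all $n\ge0$ by a polynomial in $n$ with coefficients in $CH^*_\QQ(T)$.
\end{lemma}

\begin{proof}
On the Grothendieck group of coherent sheaves on $Y$, multiplication by $x=[L]-1$
lowers the dimension of supports and is therefore nilpotent. Now use
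$[L^n]=\sum_i\binom ni x^i$.
\end{proof}

We determine this polynomial for $\pi$ and $L$.

\begin{proposition}\label{theta}
For all large $n$ we have in $CH^*_\QQ(\Acal_g')$
$$
\ch(\pi_!L^n)=e^{-\lambda_1/2}\,(2n)^{g-1}\sum_{-n<r\le n}e^{r^2D/4n}.
$$
\end{proposition}

\begin{proof}
For large $n$ the higher cohomology of $L^n$ vanishes on all fibres $X_s$, so
$\pi_!L^n$ is a vector bundle $V$ of rank $(2n)^g$ with fibres $H^0(X_s,L^n)$. Over
$\HH_g$ it has the classical frame
$$
\theta_a(\tau,z)=\sum_{m\in a+2n\ZZ^g}\ee\Big(\frac{{}^tm\tau m}{4n}+{}^tmz\Big),
\qquad a\in\ZZ^g,\quad -n<a_i\le n.
$$
Writing $a=(a',a_g)$ and collecting the terms with $m_g=r$ we get
$$
\theta_a=\sum_{r\in a_g+2n\ZZ}q^{r^2/4n}\,u^r\,\theta_{a'}(\tau',z'+rw/2n).
$$
Thus $q^{-a_g^2/4n}\theta_a$ is a power series in $q$. It is a section of $L^n$ on
$G$ by (c), hence on $X$ by Hartogs' theorem. Its value at $q=0$ is
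$u^{a_g}\theta_{a'}(\tau',z'+a_gw/2n)$, plus a term in $u^{-n}$ if $a_g=n$. For
every $(\tau',w)$ these values are linearly independent, because the powers of $u$
and the $\theta_{a'}$ are. We conclude:
\begin{equation}\label{frame}
\text{the sections $q^{-a_g^2/4n}\,\theta_a$ form a frame of $V$ along $D$.}
\end{equation}

The theta transformation formula \cite[II.5 and V.1]{Ig} says that for
$\gamma\in\Symp(2g,\ZZ)$
$$
\theta_a\big(\gamma\tau,{}^t(c\tau+d)^{-1}z\big)
=\det(c\tau+d)^{1/2}\,\ee\big(n\,{}^tz(c\tau+d)^{-1}cz\big)
\sum_b\rho_{ab}(\gamma)\,\theta_b(\tau,z),
$$
where $\rho(\gamma)$ is a constant matrix, equal to $\pm1$ if $\gamma\equiv1$ modulo
$N=8n$. To get rid of the square root we pass to $W=V\otimes V\otimes\det\EE$. The
sections $s_{ab}=\theta_a\otimes\theta_b\otimes dz$ then form a frame of $W$ on the
interior of the level-$N$ cover $T$ of $\Acal_g'$, and their $\CC$-span is stable
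under $\Symp(2g,\ZZ)$.

On $T$ we have $D=N\sum D_i$, where the $D_i$ are disjoint divisors permuted
transitively by $\Symp(2g,\ZZ)$, and $q^{1/N}$ is a local equation of $D_1$, say.
Put $\mu_{ab}=(a_g^2+b_g^2)/4n$. By \eqref{frame} we have
$W=\bigoplus O(\mu_{ab}ND_1)\,s_{ab}$ near $D_1$. So the $s_{ab}$ are holomorphic
along $D_1$, and by symmetry on all of $T$. They are algebraic by GAGA: for $g=1$
the curve $T$ is complete, and for $g\ge2$ the boundary of the Satake
compactification has codimension at least $2$ (see \cite{Se}).

The free subsheaf $W_0\subset W$ generated by the $s_{ab}$ is stable under
$\Symp(2g,\ZZ)$, so the quotient has the same form along every $D_i$:
$$
W/W_0\cong\bigoplus_{a,b}\bigoplus_i O(\mu_{ab}ND_i)/O .
$$
As the $D_i$ are disjoint, this gives
$$
\ch(V)^2e^{\lambda_1}=\ch(W)
=\sum_{a,b}\Big(1+\sum_i\big(e^{\mu_{ab}ND_i}-1\big)\Big)
=\sum_{a,b}e^{\mu_{ab}D}.
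$$
The right-hand side is the square of $\sum_ae^{a_g^2D/4n}$. In the Chow ring a square
root with positive term of degree $0$ is unique, and the proposition follows.
\end{proof}

Let $Q(n)$ be the part of codimension $g$ of $e^{\lambda_1/2}\ch(\pi_!L^n)$. By
Lemma~\ref{poly} it is a polynomial in $n$ for $n\ge0$. If $x_1,\dots,x_g$ are the
Chern roots of $\EE$, then (b) gives
$$
\ch(\pi_!O_X)=\prod_i(1-e^{-x_i})=\lambda_g+\text{terms of higher codimension},
$$
so $Q(0)=\lambda_g$. On the other hand, for large $n$ the proposition gives
$$
Q(n)=\frac{D^g}{2^g\,g!}\cdot\frac1{2n}\sum_{-n<r\le n}r^{2g}
=\frac{D^g}{2^g\,g!}\Big(\frac{1^{2g}+\dots+n^{2g}}{n}-\frac{n^{2g-1}}2\Big).
$$
By Bernoulli's formula for power sums, the last factor is a polynomial in $n$ with
constant term $B_{2g}$. Polynomials that agree for large $n$ agree at $n=0$, and
\eqref{first} is proved.

For \eqref{second} we use that the zero section $Z$ of $\Xcal_h$ satisfies
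\begin{equation}\label{zero}
c_1(L)^h=2^h\,h!\,[Z];
\end{equation}
a proof is given in the next section. Take $h=g-1$ and view $j$ as a map to
$\Acal_g'$. By (a) we have $j_*1=2D$, $j_*[Z]=2\delta_g$ and $j^*D=-c_1(L)$, whence
$$
D^g=\tfrac12\,j_*\big((-c_1(L))^{g-1}\big)=(-2)^{g-1}(g-1)!\;\delta_g .
$$
Together with \eqref{first} this yields
$$
\lambda_g=(-1)^{g-1}\frac{B_{2g}}{2g}\,\delta_g=(-1)^g\zeta(1-2g)\,\delta_g ,
$$
which is Theorem~\ref{main}. \qed

\section{The class of the zero section}

Formula \eqref{zero} is a well-known consequence of the work of Deninger and Murre
\cite{D-M}, see \cite[Thm.~2.1]{G-Z}. For completeness we show that it too can be
obtained by putting $n=0$, this time in Mukai's computation \cite{Mu} of the
Fourier transform of $L^n$.

The case $h=0$ is trivial, so let $h\ge1$ and put $\ell=c_1(L)$. On
$\Xcal_h\times_{\Acal_h}\Xcal_h$ we have the projections $p_1,p_2$, the addition
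map $\sigma$ and the Poincar\'e bundle $P$, with
$\sigma^*L=p_1^*L\otimes p_2^*L\otimes P^2$. By Lemma~\ref{poly} the class
$$
F(n)=e^{\lambda_1/2}\ch p_{2!}(P\otimes p_1^*L^n)
$$
is a polynomial in $n$. The pullback of $P\otimes p_1^*L^n$ under $1\times[2n]$ is
$\sigma^*L^n\otimes p_2^*L^{-n}$. Flat base change and Proposition~\ref{theta},
restricted to $\Acal_h$, therefore give $[2n]^*F(n)=(2n)^he^{-n\ell}$ for large $n$.
Now $[2n]^*$ is injective, as $[2n]$ is finite and flat, and $[2n]^*\ell=4n^2\ell$.
Hence $F(n)=(2n)^he^{-\ell/4n}$ for large $n$, and the part of $F$ of codimension
$h$ is the constant $(-\ell/2)^h/h!$.

On the other hand, $R^ip_{2*}P$ vanishes for $i\ne h$ and is a line bundle on $Z$
for $i=h$ (\cite[\S13]{M1}, \cite[\S2]{D-M}). The Chern character of such a sheaf
begins with $[Z]$, so the part of $F(0)$ of codimension $h$ is $(-1)^h[Z]$.
Comparing the two values gives \eqref{zero}. \qed

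\end{document}
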